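# Exponential ergodicity implies robust coupling from the past for reversible, Gibbsian and one-dimensional particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bérard and Piau proved that small perturbations of a particle system admit coupling from the past (CFTP), provided that the unperturbed system already has a CFTP algorithm of exponentially integrable size. We obtain CFTP for all small perturbations from an assumption on the semigroup alone. Suppose that one update rule is unconditional. Then exponential, or even stretched-exponential, ergodicity suffices in dimension one. It suffices in every dimension if the stationary measure is reversible or Gibbsian. No monotonicity or spatial mixing condition is assumed. For general systems with an unconditional rule we give a necessary and sufficient condition.

## 1. Introduction

### Setting

We use the setting of [BP]. Let $S$ be finite. Equip $\mathbb Z^d$ with the sup norm, put $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$, and write $V^{+w}$ for the $w$-neighbourhood of $V$.

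A *system* is a finite list of rules $(f_i,A_i,r_i)$, with $A_i\subset\Lambda_b$ for some $b\ge1$ and $f_i:S^{A_i}\to S$. The *noise* $\omega$ is a Poisson process of *marks*. Marks of type $i$ arrive at each site $x$ at rate $r_i$ and replace $\xi(x)$ by $f_i(\xi|_{x+A_i})$. We write $\Phi_t(\xi,\omega)$ for the resulting flow, $P_t$ for the semigroup, and $\lambda=\sum_i r_i$.

A *reset* is a rule with $A_i=\emptyset$ and positive rate. The *positive rates* condition of [BP] asks for a reset to every state. We need only one reset, whose rate we call $r$ and whose value we call $\circ$. Let $\xi^A$ be $\xi$ with all sites of $A$ set to $\circ$, and let $\mu^A$ be the law of $\xi^A$ when $\xi\sim\mu$.

A *perturbation* is a finite list of additional rules, of arbitrary range. Its *size* is $\kappa=\sum r_i(1+|A_i|)$, summed over the added rules.

Total variation distance is written $\|\cdot\|\in[0,1]$, and $\|\cdot\|_V$ refers to marginals on $V$. For $\alpha\in(0,1]$, consider the condition that some probability measure $\mu$ satisfies
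$$\|P_t(\xi,\cdot)-\mu\|_{\Lambda_n}\le Cn^Ce^{-ct^\alpha}\quad\text{for all }\xi,\ n\ge1,\ t\ge0.\tag{E$_\alpha$}$$
Then $\mu$ is the unique stationary measure, so it is translation invariant. The case $\alpha=1$ is *exponential ergodicity*.

Ergodicity is a property of the semigroup, whereas coalescence depends on how trajectories are coupled. As in [B], we therefore allow local changes of the coupling.

**Recodings.** A *recoding* cuts time into *rounds* of length $\tau$, grouped into identical *periods* of $p$ rounds. Each round has a periodic, possibly empty, family of cubes called *cells*, at mutual distance greater than $b$. During the round, the noise $\omega_V$ in a cell $V$ is replaced by $G_V(\xi|_V,\omega_V,U_V)$. Here $\xi$ is the configuration at the start of the round and $U_V$ is an independent uniform variable. For each fixed $\xi|_V$, the new noise must have the law of $\omega_V$. Marks of a perturbation are never recoded. Thus every trajectory keeps its law. The *trivial* recoding has no cells.

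**CFTP.** A recoded system has *exponential CFTP* if there are $c>0$ and random variables $N_x,R_x$ with $\sup_x\mathbb Ee^{c(N_x+R_x)}<\infty$ such that:

- all configurations started $N_x$ periods before time $0$ give the same value at $x$ at time $0$;
- one can find $N_x$ and this value by inspecting only the randomness in $x+\Lambda_{R_x}$ during these periods.

This implies (E$_1$) and gives perfect sampling from $\mu$. A system has *robust CFTP* if there are a recoding and $\kappa_0>0$ such that every perturbation of size at most $\kappa_0$ has exponential CFTP with that recoding.

### Previous results

- Bérard and Piau [BP] prove robust CFTP with the trivial recoding. They assume positive rates and a CFTP time found by exploring an exponentially integrable number of marks.
- Crawford and De Roeck [CDR], extending Holley [H], prove that exponential ergodicity of an *attractive* spin system survives small perturbations. They point out that their method does not reach non-attractive reversible dynamics.
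- Bérard [B] derives exponential CFTP and stability from exponential ergodicity for *one-dimensional, discrete-time* automata with a reset. He asks for extensions to continuous time and to $d\ge2$.
- Marcovici and Taati [MT, Theorem 2] prove (E$_1$) in every dimension for positive-rate systems with a stationary Bernoulli measure.

### New results

Call $\mu$ *Gibbsian* if its single-site conditional probabilities $\mu_x(a\mid\xi)$ have a version that is bounded below by a positive constant and changes by at most $Ck^{-d-\varepsilon}$ when $\xi$ is changed outside $x+\Lambda_k$, for some $\varepsilon>0$. This covers all finite-range, translation-invariant, real-valued potentials.

**Theorem 1.** *Let the system have a reset and satisfy* (E$_\alpha$) *for some $\alpha\in(0,1]$. Assume one of the following:*

1. *$\mu$ is reversible, with $d$ arbitrary;*
2. *$\mu$ is Gibbsian, with $d$ arbitrary;*
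3. *$d=1$.*

*Then the system has robust CFTP. In particular, it and all its sufficiently small perturbations are exponentially ergodic.*

The perturbations need not preserve reversibility or the Gibbs property.

For general systems, the exact additional condition is *return to equilibrium*: for some $\beta>0$,
$$\sup_{A\subset\Lambda_M}\|\mu^AP_{(\log M)^\beta}-\mu\|=O(M^{-3d}).\tag{R}$$

**Theorem 2.** *For a system with a reset, in any dimension, the following are equivalent:*

- (a) (E$_\alpha$) *holds for some $\alpha\in(0,1]$, and* (R) *holds;*
- (b) *some recoding has exponential CFTP;*
- (c) *the system has robust CFTP.*

Case 3 of Theorem 1 is the continuous-time extension asked for in [B]. Cases 1 and 2 answer the continuous-time form of the higher-dimensional question for those classes. I do not know whether (R) can be dropped for every system with a reset in $d\ge2$.

Combining case 2 with [MT] gives a statement with no ergodicity hypothesis.

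**Corollary.** *Every positive-rate system with a stationary Bernoulli measure has robust CFTP.*

**Example.** Let $S=\mathbb Z/2\mathbb Z$. Each site adds the value of each neighbour to its own at rate $1$, and is reset to each state at rate $\delta/2$. The uniform measure is stationary, so the corollary applies for every $\delta>0$. Without recoding, the difference of two trajectories is the annihilating branching process with death rate $\delta$. This has a nontrivial stationary law for small $\delta$ [BDD]. The graphical construction then has no CFTP time at all. So [BP] does not apply to it, and recodings cannot be omitted from Theorem 1.

When the original construction does coalesce quickly, no recoding is needed. Proposition 5 recovers the conclusion of [BP] in this form, under a weaker hypothesis.

### Method

We show that a single disagreement can be removed by changing the noise in a finite box only. An entropy count does this in a typical environment. Condition (R) lets us extend it to large cubes, and then to arbitrary environments. The box may be enormous, since only the time needed enters the resulting finite-size criterion.

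Several ingredients have precedents. The first-moment iteration in Section 3 follows [BP]. Lemma 6 is a contraction argument of Dobrushin–Shlosman type (compare [MS]). Block couplings are used for CFTP in [S, B], and the two-step minorization in Lemma 7 is in the spirit of [ALW]. Lemma 9 is related to the entropy method of [BDKY]. Section 7 adapts an idea of [MOS, B].

## 2. Preliminaries

Constants may depend on the system. We write $n^{-\infty}$ for a quantity that is $O(n^{-k})$ for every $k$.

A *chain* is a sequence of marks at increasing times, each within distance $b$ of the previous one. A set $V$ is *$w$-quiet* during a time interval if it contains no chain of $w/(2b)$ or more marks. The expected number of chains of $k$ marks in $V\times[0,t]$ is at most $|V|(|\Lambda_b|\lambda t)^k/k!$. Hence there is $v\ge2b$ such that
$$\mathbb P(V\text{ is not $w$-quiet during }[0,t])\le|V|e^{-w}\qquad(t\ge1,\ w\ge vt).\tag{1}$$

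By *data* we mean initial values and marks. Influence travels along chains, and crossing a shell of width $w\ge2b$ takes at least $w/b-1\ge w/(2b)$ marks in the shell. This gives the following fact.

**Shielding.** If $V^{+w}\setminus V$ is $w$-quiet, the final configuration on $V$ does not depend on the data outside $V^{+w}$. Likewise, the final configuration outside $V^{+w}$ does not depend on the data in $V$.

When (E$_\alpha$) is assumed, we fix $\beta\ge2/\alpha$ and set $\theta(n)=(\log n)^\beta$. Then for each fixed $k$,
$$\sup_\xi\|P_{\theta(n)}(\xi,\cdot)-\mu\|_{\Lambda_{n^k}}=n^{-\infty}.\tag{2}$$
Increasing $\beta$ preserves (R), so we may use the same $\beta$ there.

### Two distances

Let $h_{t,L}(\xi,\xi')$ be the total variation distance between the laws of
$$\big(\Phi_t(\xi,\omega),\ \omega|_{\Lambda_L^c}\big)\quad\text{and}\quad\big(\Phi_t(\xi',\omega),\ \omega|_{\Lambda_L^c}\big).$$

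Now fix a deterministic noise $o$ outside $\Lambda_L$, keep the noise inside $\Lambda_L$ Poisson, and take the distance between the laws of the two configurations at time $t$. Let $h^*_{t,L}(\xi,\xi')$ be the supremum of this distance over $o$. We allow every locally finite $o$ with distinct times and finitely many chains ending at each mark, including the empty one.

We have $h\le h^*$. Both are pseudometrics and are nonincreasing in $t$ and $L$. For any coupling $(X,o),(X',o')$ of the two pairs displayed above, the Markov property and convexity give
$$h_{t+s,L}(\xi,\xi')\le\mathbb P(o\ne o')+\mathbb E\,h_{s,L}(X,X').\tag{3}$$

Let $\Delta(t,L)$ be the supremum of $h^*_{t,L}(\xi,\xi')$ over pairs differing only at $0$. Our finite-size criterion is the *healing condition*
$$\liminf_{t\to\infty}\ t^d\inf_L\Delta(t,L)=0.\tag{H}$$

**Lemma 3 (locality).** *Let $t\ge1$ and $L\ge vt$. Suppose that $\xi=\xi'$ and $\zeta=\zeta'$ off $\Lambda_L$, and that $\zeta=\xi$ and $\zeta'=\xi'$ on $\Lambda_{3L}$. Then*
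$$h^*_{t,3L}(\zeta,\zeta')\le h_{t,L}(\xi,\xi')+|\Lambda_{3L}|e^{-L}.$$

*Proof.* By maximal coupling there are Poisson noises $\omega,\omega'$ which, with probability $1-h_{t,L}(\xi,\xi')$, agree off $\Lambda_L$ and satisfy $\Phi_t(\xi,\omega)=\Phi_t(\xi',\omega')$. Suppose this occurs and $\Lambda_{3L}\setminus\Lambda_L$ is $L$-quiet.

Replace $\xi,\xi'$ by $\zeta,\zeta'$, and replace both noises outside $\Lambda_{3L}$ by $o$. By shielding, the final configurations are unchanged on $\Lambda_{2L}$. They also agree outside $\Lambda_{2L}$, since their data differ only in $\Lambda_L$. Now use (1). ∎

## 3. A criterion for robust CFTP

Fix a recoding, and possibly a perturbation. Define a set $D(x)$ by exploring one period backwards in time, starting from $\{x\}$:

- On meeting a mark of type $i$ at a site $y$ of the current set, add $y+A_i$. This is a *mark step*. It applies to all perturbation marks, and to the other marks outside the cells.
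- As soon as the set meets a cell $V$ of the current round, add $V^{+b}$. This is a *cell step*.

Sites are never removed. The value at $x$ at the end of the period is determined by the initial values and the randomness in $D(x)$. We say that $x$ *coalesces* if this value is the same for all initial configurations.

Every point of $D(x)$ is reached from $x$ by a path of steps of bounded length. A path with $k$ mark steps has at most $k+p$ cell steps, and its marks occur at decreasing times. The expected number of such paths is thus at most $C^{k+1}/k!$. Hence
$$\sup_x\mathbb E\sum_{y\in D(x)}e^{|y-x|}<\infty.\tag{4}$$

**Proposition 4.** *Suppose that a recoding of the unperturbed system satisfies*
$$\sup_x\mathbb E\big[|D(x)|;\ x\text{ does not coalesce}\big]<1.\tag{5}$$
*Then it gives robust CFTP.*

*Proof.* Write $D$ and $\widetilde D$ for the unperturbed and perturbed explorations. Suppose $\kappa\le1$. Within a round, the expected growth rate of the explored set is at most a constant times its size. At the start of a round, its size is multiplied by at most a constant. So an exploration started at any time from $k$ sites ends with at most $Kk$ sites on average, where $K$ does not depend on the perturbation.

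Let $F$ be the event that a perturbation mark is met. While the unperturbed set has size $k$, a perturbation mark of type $i$ is met at rate $r_ik$. The expected final size is then at most $K(k+|A_i|)$. Therefore
$$\mathbb E[|\widetilde D(x)|;F]\le p\tau K\kappa\,\mathbb E|D(x)|^2.$$
Off $F$, the two explorations coincide, and so do the two values at $x$ for every initial configuration. So (5) holds for the perturbed system whenever $\kappa\le\kappa_0$, for some $\kappa_0>0$.

Fix such a perturbation. Put $D'(x)=\emptyset$ if $x$ coalesces in the perturbed system, and $D'(x)=\widetilde D(x)$ otherwise. By (4) and the inequality $e^{\gamma u}-1\le\gamma e^u$ for $\gamma\in(0,1)$ and $u\ge0$, there are $\gamma,\vartheta\in(0,1)$ with
$$\sup_x\mathbb E\sum_{y\in D'(x)}e^{\gamma|y-x|}\le\vartheta.$$

Let $\Gamma_0=\{x\}$ and $\Gamma_n=\bigcup_{y\in\Gamma_{n-1}}D'_n(y)$, where $D'_n$ uses the $n$th period before time $0$. The value at $(x,0)$ depends on the configuration $n$ periods earlier only through $\Gamma_n$. Independence of the periods gives
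$$\mathbb E\sum_{y\in\Gamma_n}e^{\gamma|y-x|}\le\vartheta^n.$$
So $N_x=\min\{n:\Gamma_n=\emptyset\}$ has an exponential tail. We inspect only the sets $\widetilde D_n(y)$ with $y\in\Gamma_{n-1}$. By (4), the largest distance $R_x$ from $x$ to a point of these sets satisfies $\mathbb Ee^{\gamma R_x}\le C\sum_n\vartheta^n$. ∎

**Proposition 5.** *Let $q(t)$ be the probability that $\xi\mapsto\Phi_t(\xi,\omega)(0)$ is not constant. If $\liminf_{t\to\infty}t^dq(t)=0$, then the trivial recoding gives robust CFTP. No reset is needed.*

*Proof.* Take periods of length $t$. By (1), the left side of (5) is at most
$$Ct^dq(t)+\sum_{w\ge vt}|\Lambda_{w+1}|^2e^{-w}.$$
This is less than $1$ for a suitable $t$. ∎

Under the hypothesis of [BP], $q(t)$ decays exponentially, because the times between explored marks are dominated by independent exponential variables. Smallness of the two perturbation parameters of [BP] implies smallness of our $\kappa$. So Proposition 5 recovers their conclusion. The threshold $t^{-d}$ goes back to [H] in the attractive case.

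**Proof of (b)⇒(a) in Theorem 2.** Condition (E$_1$) follows from a union bound over $\Lambda_n$.

For (R), run $\xi\sim\mu$ and $\xi^A$ for $j$ periods with the same randomness. They differ at $y$ only if $N_y>j$ and the exploration from $y$ through all $j$ periods reaches $A$. By (4) and independence of the periods, this has probability at most
$$\min\{Ce^{-cj},\ C^je^{-\operatorname{dist}(y,A)}\}.$$
Summing over $y$ gives $\|\mu^AP_{jp\tau}-\mu\|\le C|A|j^de^{-cj}$. This implies (R) with $\beta=2$. ∎

The implication (c)⇒(b) is trivial.

## 4. Healing implies robust CFTP

**Lemma 6.** *If* (H) *holds, then $\Delta(t,L)\le Ce^{-c\min(t,L)}$.*

*Proof.* For $t_0\ge1$ and $L_0\ge vt_0$, define
$$q(z)=\begin{cases}2\Delta(t_0,L_0),&|z|<vt_0+1,\\ 2|\Lambda_{|z|}|e^{1-|z|},&\text{otherwise.}\end{cases}$$
By (H) we can choose $t_0$ and $L_0$, and then $\gamma\in(0,\frac12)$, so that $\sum_zq(z)e^{\gamma|z|}\le\frac12$.

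Fix $k$, a noise $o$ outside $\Lambda_L$, and a measurable $f$ with values in $[0,1]$. Let $f_j(\xi)$ be the expectation of $f$ at time $kt_0$, with outside noise $o$, starting from $\xi$ at time $jt_0$. Write $\delta_xg$ for the largest change of $g$ under a change at $x$ alone.

Suppose $\rho:=L-|x|\ge L_0$. Take two configurations differing only at $x$ at time $jt_0$, and let $\nu,\nu'$ be their laws at time $(j+1)t_0$. Then $\|\nu-\nu'\|\le\Delta(t_0,L_0)$. By shielding,
$$\|\nu-\nu'\|_{(x+\Lambda_w)^c}\le|\Lambda_w|e^{-w}\qquad(vt_0\le w\le\rho).$$
Put $g_w(\xi)=f_{j+1}(\xi^{x+\Lambda_w})$, with $\Lambda_{-1}=\emptyset$. Then
$$f_{j+1}=\sum_{w=0}^\rho(g_{w-1}-g_w)+g_\rho.$$
The $w$th summand does not depend on the sites of $x+\Lambda_{w-1}$, and is bounded by $\sum_{|y-x|=w}\delta_yf_{j+1}$. Integrating against $\nu-\nu'$ gives
$$\delta_xf_j\le\sum_yq(y-x)\,\delta_yf_{j+1}+|\Lambda_\rho|e^{-\rho}.$$

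Choose $K\ge e^{\gamma L_0}$ with $|\Lambda_\rho|e^{-\rho}\le\frac K2e^{-\gamma\rho}$ for all $\rho\ge0$. Downward induction on $j$ gives
$$\delta_xf_j\le2^{j-k}+Ke^{-\gamma(L-|x|)}\quad\text{for all }x,$$
the bound being trivial when $j=k$ or $L-|x|<L_0$. Taking $j=0$ and $x=0$ yields $\Delta(kt_0,L)\le2^{-k}+Ke^{-\gamma L}$. ∎

We next pass from pairs of configurations to all configurations at once. Let $\ell$ be large and $t=\sqrt\ell$. Rounds have length $2t$. Call the noise in a set *tame* if the set is $\ell$-quiet during each half of the round. If the noise in $x+\Lambda_{2\ell}$ is tame, the final value at $x$ depends only on the data in that cube.

Let $B$ be a cube of side $O(\ell)$ and let $V=B^{+8\ell}$. The *finite system* on $V$ has no marks outside $V$, and has the value $\circ$ there. For a set $Z$, to be thought of as the sites whose values are unknown, put
$$W_i=V\setminus\big((Z\setminus B)\cap V\big)^{+i\ell},\qquad i=1,2.$$

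**Lemma 7.** *Assume* (H). *There is a recoding of the cell $V$ that changes marks only in $B^{+3\ell}$, with the following property. On an event of probability $1-\ell^{-\infty}$, uniformly in $Z$, for all inputs $\xi\in S^V$ simultaneously:*

1. *the recoded noise in $V$ is tame;*
2. *the output of the finite system on $W_2$ depends on $\xi$ only through $\xi|_{V\setminus Z}$.*

*Proof.* Call the marks in $B^{+\ell}\times[0,t]$ and $B^{+3\ell}\times(t,2t]$ *free*, and let $o$ denote the other marks in $V$. By Lemma 6, (1) and Markov's inequality, there is $\epsilon=\ell^{-\infty}$ such that $|V|\Delta(t,\ell)\le\epsilon$ and, with probability at least $1-\epsilon$,
$$\mathbb P(\text{not tame}\mid o)\le\epsilon.$$
If $o$ fails this inequality, do not recode. Otherwise fix $o$, and fix a class $\Xi$ of inputs with a common restriction to $V\setminus Z$.

For the finite system $X$, define sub-probability kernels
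$$K_1(\xi,y)=\mathbb P_\xi(\text{first half quiet},\ X_t|_{W_1}=y\mid o),$$
$$K_2(y,z)=\mathbb P(\text{second half quiet},\ X_{2t}|_{W_2}=z\mid X_t|_{W_1}=y,\ o).$$
By shielding, $K_2$ does not depend on $X_t$ off $W_1$, so it is well defined. Moreover,
$$K_1K_2(\xi,z)=\mathbb P_\xi(\text{tame},\ X_{2t}|_{W_2}=z\mid o).$$

By shielding again, $K_1(\xi,\cdot)$ does not depend on $\xi|_{Z\setminus B}$. Changing one site of $B$ changes the law of $X_t$ by at most $\Delta(t,\ell)$, because the noise within distance $\ell$ of that site is free. Hence all rows $K_1(\xi,\cdot)$ with $\xi\in\Xi$ are within $O(\epsilon)$ of one probability $\sigma$, which we take to be one of these rows, normalized.

Any two points in the support of $\sigma$ agree off $B^{+2\ell}$, since they come from the same input and the same $o$. The second-half noise in $B^{+3\ell}$ is free. So the same argument shows that all rows $K_2(y,\cdot)$ with $\sigma(y)>0$ are within $O(\epsilon)$ of one probability $\sigma'$.

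Put $k(y,z)=\min\{K_2(y,z),\sigma'(z)\}$. For some $\epsilon'=C\epsilon$, independent of $o$ and $\Xi$, we have
$$\sum_y\min\{K_1(\xi,y),\sigma(y)\}\ge1-\epsilon',\qquad\sum_zk(y,z)\ge1-\epsilon'$$
whenever $\xi\in\Xi$ and $\sigma(y)>0$. Since $k(y,z)\le\sigma'(z)$, it follows that
$$K_1K_2(\xi,z)\ge\sum_y\sigma(y)k(y,z)-\epsilon'\sigma'(z).$$
The right side does not depend on $\xi\in\Xi$, and its sum over $z$ is at least $1-2\epsilon'$. So there is a probability $\nu_\Xi$ with
$$K_1K_2(\xi,\cdot)\ge(1-2\epsilon')\nu_\Xi\qquad\text{for all }\xi\in\Xi.\tag{6}$$

Toss one coin, common to all classes, with success probability $1-2\epsilon'$. On success, draw one $z\sim\nu_\Xi$ for each class. For each input $\xi\in\Xi$, draw the free marks from their law conditioned on $o$, on tameness, and on the output $z$. By (6), the resulting sub-probability is dominated by the Poisson law of the free marks. On failure, draw them from the normalized remainder.

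The noise is then Poisson for each input, and both conclusions hold on success. ∎

**Proposition 8.** (H) *implies robust CFTP.*

*Proof.* Let $p=2^d$. Tile $\mathbb Z^d$ by cubes of side $(4p+20)\ell$, and colour the tiles $1,\dots,p$ by the parities of their coordinates. Let $Z_j$ be the $2j\ell$-neighbourhood of the union of the tiles of colour greater than $j$. Thus $Z_0=\mathbb Z^d$ and $Z_p=\emptyset$.

In round $j$, let $B$ range over the $2p\ell$-neighbourhoods of the tiles of colour $j$. The cells $V=B^{+8\ell}$ are at mutual distance at least $4\ell$. Recode them by Lemma 7 with $Z=Z_{j-1}$. By construction,
$$\Big(Z_{j-1}\setminus\bigcup B\Big)^{+2\ell}\subset Z_j.\tag{7}$$

Let $x\notin Z_j$. Suppose that the event of Lemma 7 occurs in the cell containing $x$, if there is one, and that the original noise in $x+\Lambda_{2\ell}$ is tame. We claim that the output of round $j$ at $x$ depends only on the input in $(x+\Lambda_{C\ell})\setminus Z_{j-1}$.

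- If $x\in B^{+6\ell}$ for some $B$, tameness shows that the output at $x$ is that of the finite system. By (7), $x\in W_2$, so Lemma 7 applies.
- Otherwise, $x+\Lambda_{2\ell}$ carries the original noise and, by (7), misses $Z_{j-1}$.

Apply the claim for $j=p,\dots,1$. Since $Z_0=\mathbb Z^d$, a union bound over polynomially many events shows that each site coalesces with probability $1-\ell^{-\infty}$.

It remains to bound $D(x)$. Within one round, an exploration path uses each cell at most once, and needs at least $\ell/b$ mark steps between cell steps. The number of site sequences from a given site with $k$ mark steps is therefore at most
$$2^{k+1}|\Lambda_b|^k(C\ell^d)^{1+kb/\ell}\le\ell^dC^{k+1}.$$
Each is realized with probability at most $(2\lambda\sqrt\ell)^k/k!$. For large $\ell$ and $k\ge\ell$, the total is at most $e^{-k}$. A path with fewer than $k$ mark steps moves a distance at most $Ck$. A union bound over the $p$ rounds gives
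$$\mathbb P\big(D(x)\not\subset x+\Lambda_{pCk}\big)\le Ck^de^{-k}\qquad(k\ge\ell).$$
Hence $\mathbb E|D(x)|^2\le C\ell^{2d}$. By Cauchy–Schwarz, (5) holds for large $\ell$. ∎

## 5. Ergodicity and return to equilibrium imply healing

From now on the system has a reset and satisfies (E$_\alpha$).

The key observation is that the final configuration, together with the outside noise, retains only a surface-order amount of information about the early noise in a box. The number of early resets is of volume order, so a typical reset cannot be detected.

**Lemma 9.** *Let $n$ be large and $s=\theta(n)+1$. For every $y\in\Lambda_n$,*
$$\int h_{s,3n}(\xi,\xi^{\{y\}})\,\mu(d\xi)\le Cn^{-1/4}.$$

*Proof.* Let $(X_u)_{0\le u\le s}$ be stationary. Put $w=\lceil\sqrt n\rceil$, and let $Y$ and $Y^-$ be the restrictions of $X_s$ to $\Lambda_{n+w}$ and $\Lambda_{n-w}$. Let $\mathcal G_u$ be generated by $X_0$, all the noise outside $\Lambda_n$, and the noise in $\Lambda_n$ up to time $u$. With $H$ denoting Shannon entropy, set
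$$J=H(Y\mid\mathcal G_0)-H(Y\mid\mathcal G_1).$$

*Upper bound.* The event that $\Lambda_n\setminus\Lambda_{n-w}$ is $w$-quiet during $[1,s]$ is independent of $\mathcal G_1$. On it, resampling the outside noise in $[1,s]$ does not change $Y^-$. By (1) and (2), the law of $Y^-$ given $\mathcal G_1$ is therefore within $n^{-\infty}$ of its unconditional law.

Two laws at distance $\epsilon$ on a set of size $N$ have entropies differing by at most $\epsilon\log N+\log2$. Hence $H(Y\mid\mathcal G_1)\ge H(Y^-\mid\mathcal G_1)\ge H(Y^-)-1$. Also $H(Y\mid\mathcal G_0)\le H(Y^-)+Cwn^{d-1}$. Thus
$$J\le Cn^{d-1/2}.\tag{8}$$

*Lower bound.* Let $\pi_u(\xi)$ be the law of $Y$, given the outside noise, when the process starts from $\xi$ at time $u$. We claim that
$$J\ge2r\sum_{x\in\Lambda_n}\int_0^1\mathbb E\big\|\pi_u(X_u^{\{x\}})-\pi_u(X_u)\big\|^2du.\tag{9}$$
Keep $n$ fixed, and cut $[0,1]$ into intervals $I=[u_0,u_0+\delta]$. By Pinsker's inequality,
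$$H(Y\mid\mathcal G_{u_0})-H(Y\mid\mathcal G_{u_0+\delta})\ge2\,\mathbb E\big\|\mathbb P(Y\in\cdot\mid\mathcal G_{u_0+\delta})-\mathbb P(Y\in\cdot\mid\mathcal G_{u_0})\big\|^2.$$
Restrict the expectation to the event that $\Lambda_n\times I$ contains exactly one mark, which is a reset at $(x,u)$. This is independent of $\mathcal G_{u_0}$ and has density $re^{-\lambda|\Lambda_n|\delta}\,du$.

Let $\widetilde X_u$ be the configuration at time $u$ with the marks in $\Lambda_n\times I$ deleted. It is $\mathcal G_{u_0}$-measurable. On the event above, the two conditional laws are within $O(\delta)$ of $\pi_u(\widetilde X_u^{\{x\}})$ and $\pi_u(\widetilde X_u)$ respectively. Unconditionally, $\widetilde X_u=X_u$ with probability $1-O(\delta)$. So the entropy drop over $I$ is at least the corresponding part of the right side of (9), minus $O(\delta^2)$. Summing over $I$ and letting $\delta\to0$ proves (9).

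*Conclusion.* If $\Lambda_{n+w}\setminus\Lambda_n$ is $w$-quiet, the final configuration outside $\Lambda_{n+w}$ is the same function of the outside noise for $\xi$ and for $\xi^{\{x\}}$. Hence
$$h_{s-u,n}(\xi,\xi^{\{x\}})\le\mathbb E\|\pi_u(\xi^{\{x\}})-\pi_u(\xi)\|+n^{-\infty}.$$
Translation invariance and the inclusion $\Lambda_n+y-x\subset\Lambda_{3n}$ give
$$\int h_{s,3n}(\xi,\xi^{\{y\}})\,d\mu\le\int h_{s-u,n}(\xi,\xi^{\{x\}})\,d\mu.$$
Now $X_u$ has law $\mu$ and is independent of the noise after time $u$. Average over $x$ and $u$, and apply Cauchy–Schwarz, (8) and (9). ∎

**Lemma 10.** *For finite $A$, $\delta>0$ and measurable $F$ with $0\le F\le1$,*
$$\mu^A(F)\le(r\delta)^{-|A|}\mu(F)+C\delta|A|.$$

*Proof.* Run the stationary process for time $\delta$. Let $E_0$ be the event that $A^{+b}$ has no marks. Let $E_1$ be the event that its only marks are one reset at each site of $A$. Then $\mathbb P(E_1)=(r\delta)^{|A|}\mathbb P(E_0)$.

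Marks outside $A^{+b}$ do not read $A$. So the law of $X_\delta$ given $E_1$ is the law of $X_\delta^A$ given $E_0$. Therefore
$$\mu^A(F)\le\mathbb P(E_0^c)+\mathbb P(E_0)\,\mathbb E[F(X_\delta)\mid E_1]\le\lambda\delta|A^{+b}|+(r\delta)^{-|A|}\mu(F).\qquad∎$$

**Proposition 11.** *If* (R) *also holds, then* (H) *holds.*

*Proof.* For large $T$, set
$$M=\lceil vT\rceil,\qquad t=\theta(M),\qquad m=\lceil vt\rceil,$$
$$n=\lceil\exp(T^{1/(2\beta)})\rceil,\qquad s=\theta(n)+1,\qquad L=3n.$$
Then $t+s\le T$, and $m$ is polylogarithmic in $T$.

*Step 1: small cubes.* Let $Q=x+\Lambda_m$ with $x\in\Lambda_M$. Reset the sites of $Q$ one at a time. Apply Lemma 10 with $\delta=M^{-4d}$ to the functions $F(\xi)=h_{s,L}(\xi,\xi^{\{y\}})$, and then Lemma 9. This gives
$$\int h_{s,L}(\xi,\xi^Q)\,d\mu\le C|Q|\big((r\delta)^{-|Q|}n^{-1/4}+\delta|Q|\big)\le CM^{-3d}.\tag{10}$$
The last inequality holds because $|Q|\log(1/\delta)$ is polylogarithmic in $T$, whereas $\log n\ge T^{1/(2\beta)}$.

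*Step 2: the large cube.* Let $A\subset\Lambda_M$ and $x\in\Lambda_M$. Take $\xi\sim\mu$, and run $\xi^A$ and $\xi^{A\cup\{x\}}$ for time $t$ with the same noise. Call the results $Y$ and $Y'$.

With $Q=x+\Lambda_m$, shielding gives $Y^Q=(Y')^Q$ with probability $1-M^{-\infty}$. By (R), the laws of $Y$ and $Y'$ are both within $CM^{-3d}$ of $\mu$. Hence (3) and (10) give
$$\int h_{t+s,L}(\xi^A,\xi^{A\cup\{x\}})\,d\mu\le\mathbb Eh_{s,L}(Y,Y^Q)+\mathbb Eh_{s,L}(Y',(Y')^Q)+M^{-\infty}\le CM^{-3d}.$$
Adding the sites of $\Lambda_M$ one at a time, we obtain
$$\int h_{t+s,L}(\xi,\xi^{\Lambda_M})\,d\mu\le CM^{-2d}.\tag{11}$$

*Step 3: arbitrary environments.* Let $\eta,\eta'$ differ only at $0$. Run them for time $T$ with the same noise, obtaining $X$ and $X'$. With probability $1-T^{-\infty}$ we have $X^{\Lambda_M}=(X')^{\Lambda_M}$.

Since $1/(2\beta)<\alpha$, condition (E$_\alpha$) lets us couple $X$ with a sample of $\mu$ so that they agree on $\Lambda_{3L}$ with probability $1-T^{-\infty}$. Lemma 3 and (11) then give
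$$\mathbb Eh_{t+s,3L}(X,X^{\Lambda_M})\le CT^{-2d}.$$
The same holds for $X'$. By (3) and the triangle inequality, $h_{2T,3L}(\eta,\eta')\le CT^{-2d}$. A second use of Lemma 3 gives $\Delta(2T,9L)\le CT^{-2d}$, which implies (H). ∎

Propositions 11 and 8 prove (a)⇒(c). **This completes the proof of Theorem 2.**

## 6. Reversible and Gibbsian measures

**Proposition 12.** *If $\mu$ is reversible or Gibbsian, then* (R) *holds.*

*Proof.* Let $A\subset\Lambda_M$ and $t=\theta(M)$. Write $|\cdot|_1$ for the total mass norm of a signed measure. It suffices to find a function $g$, depending only on a box $\Lambda$ of radius at most a fixed power of $M$, such that
$$|g\mu-\mu^AP_t|_1\le M^{-4d}.\tag{12}$$
Indeed, $g\mu-\mu$ has the same norm as its marginal on $\Lambda$. So (12) and (2) give
$$\|\mu^AP_t-\mu\|\le M^{-4d}+\|\mu^AP_t-\mu\|_\Lambda=O(M^{-4d}).$$

Let $\xi^{x,a}$ be $\xi$ with the value $a$ at $x$, and let $c_x(a,\xi)$ be the rate of the jump $\xi\to\xi^{x,a}$. Resetting $x$ sends a measure $\rho\mu$ to $\rho'\mu$, where
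$$\rho'(\xi)=\mathbf 1_{\{\xi(x)=\circ\}}\sum_aq_x(a,\xi)\,\rho(\xi^{x,a}).\tag{13}$$
In the Gibbsian case, $q_x(a,\xi)=\mu_x(a\mid\xi)/\mu_x(\circ\mid\xi)$. In the reversible case, detailed balance gives (13) with $q_x(\circ,\xi)=1$ and $q_x(a,\xi)=c_x(a,\xi)/c_x(\circ,\xi^{x,a})$ for $a\ne\circ$. The denominator is at least $r$.

In both cases, iterating (13) gives $\mu^A=\rho\mu$ with $0\le\rho\le e^{CM^d}$.

**Reversible case.** Here $\rho$ depends only on $\Lambda_{M+b}$, and $\mu^AP_t=(P_t\rho)\mu$. Put $w=M^{d+1}$. Define $g$ by evaluating $P_t\rho$ after setting all sites outside $\Lambda_{M+b+w}$ to $\circ$. Shielding gives
$$\sup|g-P_t\rho|\le e^{CM^d}|\Lambda_{M+b+w}|e^{-w}=M^{-\infty},$$
which proves (12).

**Gibbsian case.** Let $\mathcal L$ be the generator. Let $\mathcal L^*$ be the generator with the bounded rates
$$c_x^*(a,\xi)=c_x(\xi(x),\xi^{x,a})\,\frac{\mu_x(a\mid\xi)}{\mu_x(\xi(x)\mid\xi)}.$$
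For local $f$ and $\varphi$, subtracting $\mu(\mathcal L(f\varphi))=0$ gives
$$\mu(\varphi\mathcal Lf)=\sum_{x,a}\int c_x(a,\xi)f(\xi^{x,a})\big(\varphi(\xi)-\varphi(\xi^{x,a})\big)\,d\mu=\mu(f\mathcal L^*\varphi).\tag{14}$$
The second equality exchanges $\xi$ and $\xi^{x,a}$. Local functions form a core [L, Theorem I.3.9], so (14) extends to all $f$ in the domain of $\mathcal L$.

Fix an integer $K$ with $K\varepsilon\ge d(d+1)+5d$. Put $k=M^K$ and $R=M+k+kM^{d+1}$. Then
$$k^{-d-\varepsilon}|\Lambda_R|\le CM^{-5d}.$$
Define $\rho_0$ by evaluating $\rho$ with $\circ$ outside $\Lambda_{M+k}$. By (13), $\rho$ is an indicator times a sum of products of $|A|$ ratios. Each ratio changes by a factor $\exp(O(k^{-d-\varepsilon}))$. Hence $\mu(|\rho_0-\rho|)\le CM^{-5d}$.

For $x\in\Lambda_R$, define $c_x^\sharp$ by evaluating $c_x^*$ with $\circ$ outside $x+\Lambda_k$. For other $x$, put $c_x^\sharp=0$. Let $\mathcal L^\sharp$ be the corresponding generator, and set $\rho_u=e^{u\mathcal L^\sharp}\rho_0\ge0$. This function depends only on $\Lambda_{R+k}$.

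The standard oscillation estimate [L, Theorem I.3.9] states that
$$\delta_y\rho_u\le\sum_x\delta_x\rho_0\,e^{uJ}(x,y),\qquad J(x,y)=\mathbf 1_{\{x\ne y\}}\sum_a\delta_yc_x^\sharp(a,\cdot).$$
Here $J(x,y)\le C|x-y|^{-d-\varepsilon}$, and $J(x,y)=0$ for $|x-y|>k$. In particular, $J$ has bounded row sums. So for $u\le t$,
$$\sum_{y\notin\Lambda_R}\delta_y\rho_u\le|\Lambda_{M+k}|\,e^{CM^d}\sum_{i>M^{d+1}}\frac{(Ct)^i}{i!}=M^{-\infty}.$$
For $x\in\Lambda_R$ we have $|c_x^\sharp-c_x^*|\le Ck^{-d-\varepsilon}$. The lower bound on the conditional probabilities gives $\int\rho_u(\xi^{x,a})\,d\mu\le C\mu(\rho_u)$. Together these yield
$$\mu\big(|(\mathcal L^\sharp-\mathcal L^*)\rho_u|\big)\le CM^{-5d}\mu(\rho_u)+M^{-\infty}.$$

By (14), for local $f$,
$$\mu(\rho_uf)-\mu(\rho_0P_uf)=\int_0^u\mu\big((\mathcal L^\sharp-\mathcal L^*)\rho_{u'}\cdot P_{u-u'}f\big)\,du'.$$
Put $e(u)=|\rho_u\mu-\mu^AP_u|_1$, so that $\mu(\rho_u)\le1+e(u)$. Taking the supremum over $|f|\le1$ gives
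$$e(u)\le CM^{-5d}\Big(1+\int_0^u(1+e(u'))\,du'\Big).$$
By Gronwall's inequality, $e(t)\le M^{-4d}$ for large $M$. So (12) holds with $g=\rho_t$. ∎

With Theorem 2, this proves cases 1 and 2 of Theorem 1.

## 7. Dimension one

**Proposition 13.** *If $d=1$, then* (H) *holds.*

*Proof.* Put $w(k)=\lceil v\theta(k)\rceil$.

*Splitting.* Suppose two configurations agree outside one or two intervals $I$ of radius $k$, whose $w(k)$-neighbourhoods are disjoint. Run them for time $\theta(k)$, with the same noise outside these neighbourhoods.

For each $I$, consider the evolution with all marks outside $I^{+w(k)}$ deleted. By shielding and (2), its law on $I$ is within $k^{-\infty}$ of $\mu$, for either initial configuration. Couple the two noises in $I^{+w(k)}$ so that these truncated evolutions agree on $I$ with probability $1-k^{-\infty}$.

By shielding, with probability $1-k^{-\infty}$, the true evolutions agree on each $I$ and outside the sets $I^{+2w(k)}$. So each $I$ has been replaced by two intervals of length $2w(k)$.

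*One attempt.* Let $n$ be large, and let $\xi,\xi'$ agree off $\Lambda_n$. Split with $k=n$, and then with $k=w(n)$. With probability at least $\frac12$, the disagreements now lie in a set $A$ of at most $8w(w(n))=(\log\log n)^{O(1)}$ sites.

Use common noise for one more unit of time. The event $E_1$ from Lemma 10 has probability $e^{-O(|A|)}=n^{-o(1)}$, and it removes all disagreements. Throughout, the two noises agree off $\Lambda_{2n}$. So with $t=2\theta(n)+1$,
$$h_{t,2n}(\xi,\xi')\le1-n^{-1/4}.\tag{15}$$

*Repetition.* Put $w=\lceil vt\rceil$. For $jw\le n$, let $h^{(j)}$ be the supremum of $h_{jt,2n}$ over pairs that agree off $\Lambda_{n-jw}$.

Take such a pair with $j\ge1$, and consider the two laws defining $h_{t,2n}$. Their distance is bounded by (15). By shielding, it drops to $n^{-\infty}$ if we forget the configuration on $\Lambda_{n-(j-1)w}$. One coupling attains both bounds: first match the common part of the two laws, then couple the projections of the remainders maximally. So (3) gives
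$$h^{(j)}\le(1-n^{-1/4})\,h^{(j-1)}+n^{-\infty}.$$
Taking $j=\lfloor\sqrt n\rfloor$ shows that $h_{n,2n}(\eta,\eta')=n^{-\infty}$, uniformly over pairs differing only at $0$. Lemma 3 with $L=\lceil vn\rceil\ge2n$ gives $\Delta(n,3L)=n^{-\infty}$. ∎

Proposition 8 now gives case 3. **This completes the proof of Theorem 1.**

## References

[ALW] D. Aldous, L. Lovász, P. Winkler, Mixing times for uniformly ergodic Markov chains, *Stochastic Process. Appl.* 71 (1997).

[B] J. Bérard, Coupling from the past for exponentially ergodic one-dimensional probabilistic cellular automata, arXiv:2106.07219.

[BDD] M. Bramson, W.-D. Ding, R. Durrett, Annihilating branching processes, *Stochastic Process. Appl.* 37 (1991).

[BDKY] I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, Disorder, entropy and harmonic functions, *Ann. Probab.* 43 (2015).

[BP] J. Bérard, D. Piau, Coupling from the past times with ambiguities and perturbations of interacting particle systems, arXiv:1206.4983.

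[CDR] N. Crawford, W. De Roeck, Stability of the uniqueness regime for ferromagnetic Glauber dynamics under non-reversible perturbations, arXiv:1612.02620.

[H] R. Holley, Possible rates of convergence in finite range, attractive spin systems, *Contemp. Math.* 41 (1985).

[L] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[MOS] F. Martinelli, E. Olivieri, R. H. Schonmann, For 2-D lattice spin systems weak mixing implies strong mixing, *Comm. Math. Phys.* 165 (1994).

[MS] C. Maes, S. B. Shlosman, When is an interacting particle system ergodic?, *Comm. Math. Phys.* 151 (1993), 447–466.

[MT] I. Marcovici, S. Taati, Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful, arXiv:2605.16904.

[S] Y. Spinka, Finitary codings for spatial mixing Markov random fields, *Ann. Probab.* 48 (2020).
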